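\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hf}{\hat f}
\newcommand{\hz}{\hat z}
\newcommand{\rA}{{\rm A}}
\newcommand{\rP}{{\rm P}}
\newcommand{\df}{{\rm df}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
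\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf The risk of the Lasso and of tensor trend filtering\\ at every signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the prediction risk of the Lasso in Gaussian noise for every design and every signal, up to logarithmic factors in the risk and in the tuning parameter. The risk is the value of a deterministic problem, in which one projects out a subspace and dominates the remaining noise with a dual vector. Hence the method of antiprojections and interpolating tensors, slightly generalized, always gives the correct rate. No condition on the design, the sparsity or the size of the coefficients is needed. The lower bound rests on a coupling of the residual with a truncated Gaussian vector.

For trend filtering with the Vitali variation, of any order $k$ and in any dimension $d$, the choice of the subspace reduces to counting dyadic boxes. For $d=1$ the risk is then a sum of three explicit terms. For a tensor with $n$ entries and $s$ well-separated jumps, with $s$ at most a small power of $n$, the worst-case mean squared error is $s^{\theta}/n$ up to logarithmic terms, where
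$$\theta=1+\Big(1-\frac1d\Big)\min\Big\{1-\frac1{2k},\frac2k\Big\}.$$
For $d\ge2$ this rate is superlinear in $s$, however the tuning parameter is chosen.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a signal $f^0$ is observed in Gaussian white noise and estimated by least squares with an $\ell^1$-penalty. We want to know how large the error is, at this particular $f^0$ and for this particular penalty.

Our starting point is the work of Ortelli and van de Geer \cite{OG-tensor} on tensors. They penalize the $\ell^1$-norm of the total $k^{\rm th}$-order differences, called the Vitali total variation (TV). The resulting trend filtering estimator is a Lasso with a highly correlated dictionary. They bound its error by a general method and obtain, for $k\le4$ and $s$ jumps on a regular grid, the rate $s^{2k-(2k-1)/d}/n$ up to logarithmic terms. They leave open the case of general $k$, and they trace the large exponent of $s$ to a step of the proof that they could not improve.

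This raises two questions. Can the method fail to find the true rate of a Lasso? And what is the true rate of trend filtering? We answer both, up to logarithmic factors.

\subsection{Antiprojections and interpolating tensors}

The method has two ingredients. The first is the projection argument of Dalalyan, Hebiri and Lederer \cite{DHL}. One pays $\sigma^2\dim V$ for the noise in the span $V$ of some active atoms. The remaining noise acts on an atom $\phi_j$ only through its antiprojection, the component of $\phi_j$ orthogonal to $V$.

The second ingredient is an interpolating vector or tensor \cite{OG-1d,OG-image,OG-tensor}. This is a dual vector which takes the signs of the active coefficients, and elsewhere stays far enough from $\pm1$ to absorb the remaining noise. Its roughness bounds the effective sparsity.

We allow $V$ to be any subspace and the interpolation to be approximate, at the price of a duality gap. Our main theorem says that with these two changes the method has a converse.

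\subsection{Literature review: upper and lower bounds for the Lasso}

Oracle inequalities for the Lasso are usually stated in terms of restricted eigenvalues or compatibility constants \cite{BRT,KLT}. Improvements for correlated designs are given in \cite{GL,DHL}. Particular designs on which the Lasso is slow are constructed in \cite{DHL,ZWJ}.

Closest to our aim are the lower bounds of van de Geer \cite{G-tight} and Bellec \cite{Bellec}. They show that compatibility constants govern the bias when the coefficients are large. Bellec also proves a lower bound, the noise barrier, for small tuning parameters. These bounds treat the bias and the noise separately. We will see that the interaction between the two can change the rate.

The error of a convex regularized estimator can be expressed through localized Gaussian widths \cite{Chatterjee,GW} and, for large signals, through the distance of the noise to a subdifferential \cite{OH}. These expressions leave a Gaussian supremum to be evaluated. Explicit fixed point equations are available for well-conditioned Gaussian designs \cite{CMW}. We are not aware of earlier two-sided bounds in deterministic geometric terms that hold for all designs and signals.

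\subsection{Literature review: adaptive results for trend filtering}

Trend filtering goes back to \cite{MG,Kim,Tib}. For $d=1$, almost parametric rates under conditions on the distances between the jumps are proved in \cite{DHL,GLCS,OG-1d}. For $k=1$, Fang, Guntuboyina and Sen \cite{FGS} prove adaptivity to a single jump in any dimension, and \cite{OG-image} obtains the rate $s^{3/2}/n$ for $d=2$. The paper \cite{OG-tensor} covers general $d$ and $k\le4$. It also proves an $\ell^1$-rate whose exponent deteriorates with $d$, and asks whether this rate is minimax. For closely related constrained estimators, the $\ell^1$-rates $n^{-2/3}$ ($k=1$) and $n^{-4/5}$ ($k=2$) are known up to logarithmic terms \cite{FGS,KFG}.

\subsection{Organization of the paper}

Section \ref{s.model} fixes the model and the notation. Section \ref{s.contr} lists the contributions and previews the results. Section \ref{s.general} proves the two-sided bounds for an arbitrary dictionary. Section \ref{s.tf} specializes them to trend filtering, and Section \ref{s.adapt} derives the adaptive rates. Section \ref{s.concl} concludes. Three lemmas on dyadic boxes are proved in the appendix.

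\section{Model, notation and estimator}\label{s.model}

\subsection{The Lasso with an arbitrary dictionary}

Let $\cH$ be a Euclidean space spanned by atoms $\phi_1,\ldots,\phi_p$, the columns of the design matrix. They need not be normalized or linearly independent. We observe
$$Y=f^0+\epsilon,\qquad f^0\in\cH,\quad \epsilon\sim\mathcal N(0,\sigma^2{\rm I}_{\cH}).$$
If the atoms span only part of the observation space, we replace $Y$ and $f^0$ by their projections on the span. This does not change the estimator. For a subspace $V$ we write $\rP_V$ for the orthogonal projection and $\rA_V:={\rm I}-\rP_V$ for the antiprojection.

Let $\Omega(f):=\min\{\norm b_1:\sum_jb_j\phi_j=f\}$. For $\lambda>0$ the Lasso and its risk are
$$\hf:=\argmin_{f\in\cH}\big\{\norm{Y-f}_2^2+2\lambda\Omega(f)\big\},\qquad \cR=\cR(\lambda):=\E\norm{\hf-f^0}_2^2 .$$
The penalty $\lambda\Omega$ is the support function of the polytope
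$$Q:=\{z\in\cH:\ |\ip{\phi_j}z|\le\lambda\ \text{for all }j\}.$$
Therefore
$$\gap(g,z):=\lambda\Omega(g)-\ip zg\ge0,\qquad g\in\cH,\ z\in Q.$$
The residual $\hz:=Y-\hf$ is the projection of $Y$ on $Q$, and $\gap(\hf,\hz)=0$. In particular $\hf$ lies in $\hat V:={\rm span}\{\phi_j:|\ip{\phi_j}\hz|=\lambda\}$. By \cite[Theorem 1]{TT}, the degrees of freedom satisfy
\begin{equation}\label{e.df}
\df:=\E\ip\epsilon\hf/\sigma^2=\E\dim\hat V .
\end{equation}

Let $f_\lambda$ be the estimator computed from $f^0$ instead of $Y$. The noiseless bias and the ideal risk of subset selection are
$$\cB:=\norm{f_\lambda-f^0}_2^2,\qquad \cI:=\min_b\Big\{\Big\lVert\sum_jb_j\phi_j-f^0\Big\rVert_2^2+\sigma^2\norm b_0\Big\}.$$

\subsection{Certificates}

\begin{definition}[Certificate and certified risk]\label{d.cert}
Let $\kappa>0$. A vector $z\in\cH$ and a subspace $V\subseteq\cH$ form a $\kappa$-certificate if
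$$|\ip{\phi_j}z|+\kappa\sigma\norm{\rA_V\phi_j}_2\le\lambda\qquad\text{for all }j.$$
The certified risk is
$$\Psi_\kappa=\Psi_\kappa(\lambda):=\inf\big\{\norm{g-f^0}_2^2+\norm z_2^2+2\gap(g,z)+\sigma^2\dim V\big\},$$
where the infimum is over all $g\in\cH$ and all $\kappa$-certificates $(z,V)$.
\end{definition}

\subsection{Trend filtering}\label{ss.tf}

Write $[a:b]:=\{a,\ldots,b\}$. Fix $k,d\ge1$ and $n_1,\ldots,n_d>k$, and put
$$n:=n_1\cdots n_d,\qquad J:=\prod_{i=1}^d[k+1:n_i],\qquad\alpha:=k-\tfrac12 .$$
Let $\Delta_i$ be the backward difference along coordinate $i$. The operator $D:=\prod_i\Delta_i^k$ maps $\R^{n_1\times\cdots\times n_d}$ onto $\R^J$. The nonzero entries of $Df$ are the jumps of $f$.

Let $\cH$ be the orthogonal complement of the nullspace of $D$, and define $\phi_j\in\cH$ by $D\phi_j=1_{\{j\}}$, $j\in J$. Then $p=|J|$ and $\Omega(f)=\norm{Df}_1$. So $\hf$ is the estimator of the $d$-dimensional margin studied in \cite{OG-tensor}, whose tuning parameter is our $\lambda/n^k$. The mean squared error is $\cR/n$. The lower-dimensional margins in the ANOVA decomposition of \cite{OG-tensor} are instances of the same problem, and their risks add up.

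Every $z\in\cH$ equals $D'w$ with $w_j=\ip{\phi_j}z$. Up to sign, $D'w$ is the total $k^{\rm th}$-order forward difference of $w$, extended by zero to $\Z^d$.

The atoms are products $\phi_j=\phi_{j_1}\times\cdots\times\phi_{j_d}$ of one-dimensional atoms. For $d=1$, $\phi_j$ is the projection on $\cH$ of ${\rm p}_j1_{[j:n]}$, where ${\rm p}_j(x):=\binom{x-j+k-1}{k-1}$ is a polynomial of degree $k-1$.

\begin{remark}[Interpolating tensors are certificates]
Let $w$ be an interpolating tensor in the sense of \cite{OG-tensor} for the signs of $Dg$ on a set $S$. Take $z=\lambda D'w$, and let $V$ be the span of the atoms in the enlarged active set. The conditions of \cite{OG-tensor} on the noise weights and on $\lambda$ make $(z,V)$ a certificate with $\kappa\asymp\sqrt{\log n}$. The term $\norm z_2^2$ is the bound obtained there from the effective sparsity, and $2\gap(g,z)\le4\lambda\norm{(Dg)_{-S}}_1$.
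\end{remark}

\subsection{Order notation}

Throughout, $L:=\log(4p)$. For trend filtering $L\asymp\log(4n)$. The constants $c,C>0$ depend only on $k$ and $d$. We write $a\lesssim b$ for $a\le Cb$ and $a\lessapprox b$ for $a\le CL^Cb$. The two-sided versions are $\asymp$ and $\approx$. In all proofs we rescale so that $\sigma=1$.

\section{Contributions}\label{s.contr}

\begin{itemize}
\item For every dictionary, signal and tuning parameter we bound the risk of the Lasso from both sides by the certified risk (Theorem \ref{t.main}, simplified in Theorem \ref{t.simple}). The certified risk can be approximated by a convex program.
\item For trend filtering with any $k$ and $d$ we turn this into a formula that holds at every $f^0$ and every $\lambda$, with no change of the tuning parameter (Theorem \ref{t.tf}).
\item For $d=1$ we evaluate the formula at every signal (Theorem \ref{t.1d}). For all $k$ and $d$ we find the exact exponent of $s$ for well-separated jumps (Theorem \ref{t.sep}).
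\item We obtain the $\ell^1$-rate $n^{-2k/(2k+1)}$ in every dimension (Corollary \ref{c.slow}), and the rate $s/n$ for jumps of one sign, however close they are to each other (Corollary \ref{c.sign}).
\end{itemize}

All rates are up to logarithmic terms. For trend filtering we do not determine their exact powers.

\subsection{Preview of the results}

\begin{theorem}[The risk of the Lasso, simplified]\label{t.simple}
For every dictionary, every $f^0$ and every $\lambda>0$,
$$\cR(\lambda)\ge\frac{\Psi_{1/2}(\lambda)}{65L}-\sigma^2,\qquad \cR(10\sqrt L\,\lambda)\le100L\,\Psi_{1/2}(\lambda)+\sigma^2 .$$
In particular, $\sigma^2+\inf_\lambda\cR(\lambda)$ and $\sigma^2+\inf_\lambda\Psi_{1/2}(\lambda)$ agree up to a factor $\mathcal O(L)$.
\end{theorem}

\begin{proof}See Subsection \ref{ss.proofmain}.\end{proof}

\begin{theorem}[Univariate trend filtering at every signal]\label{t.1d}
Let $d=1$ and $k\ge1$. For every $f^0$ and every $\lambda>0$,
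$$\cR+\sigma^2\ \approx\ \cB+\cI+\sigma^2n\min\big\{1,(\sigma/\lambda)^{1/\alpha}\big\}+\sigma^2 .$$
\end{theorem}

\begin{proof}See Subsection \ref{ss.1d}.\end{proof}

Here $\cI$ is the risk of a discrete spline whose knots are chosen by an oracle. So univariate trend filtering matches this oracle exactly when some $\lambda$ makes both the noiseless bias and the third term no larger, up to logarithmic factors.

For the next result let $n_1=\cdots=n_d=m$, let $h\in[1:m]$ and put $s:=(m/h)^d$. Let $\cG_h$ be the set of $g\in\cH$ whose jumps are at $\ell^\infty$-distance at least $h$ from each other and from $\Z^d\setminus J$. Such a tensor has at most $s$ jumps. Define
$$\gamma:=\min\{\alpha,2\},\qquad\theta:=1+\Big(1-\frac1d\Big)\frac\gamma k .$$

\begin{theorem}[The exponent for well-separated jumps]\label{t.sep}
Let $k,d\ge1$.
\begin{itemize}
\item[(i)] Choose $\lambda=\sigma s^{(\theta-1)/2}(n/s)^\alpha$. For every $f^0$,
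$$\cR\le\inf_{g\in\cG_h}\norm{g-f^0}_2^2+CL^C\sigma^2s^\theta .$$
\item[(ii)] There is a constant $C_0=C_0(k,d)$ such that, if $s\ge C_0$ and $m\ge C_0s^\theta$, then for some $f^0\in\cG_h$
$$\E\inf_{\lambda>0}\norm{\hf-f^0}_2^2\ge c\,\sigma^2s^\theta .$$
\end{itemize}
\end{theorem}

\begin{proof}See Subsections \ref{ss.upper} and \ref{ss.lower}.\end{proof}

Part (ii) covers every data-driven choice of $\lambda$. Its signal is a sum of equal tensor product B-splines with disjoint supports, shifted off a regular grid. For $d=2$ and $k=1$ it is an image made of equal squares. Table \ref{tab} lists some values of $\theta$. The exponent is always below $2$, is largest at $k=2$, and tends to $1$ as $k\to\infty$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|l|l|}
\hline
&$k=1$&$k=2$&$k=3$&$k=4$&$k\ge5$\\ \hline
$d=1$&1 (1)&1 (1)&1 (1)&1 (1)&1\\ \hline
$d=2$&5/4 (3/2)&11/8 (5/2)&4/3 (7/2)&5/4 (9/2)&$1+1/k$\\ \hline
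$d=3$&4/3 (5/3)&3/2 (3)&13/9 (13/3)&4/3 (17/3)&$1+4/(3k)$\\ \hline
\end{tabular}
\caption{The exponent $\theta$ for well-separated jumps. In parentheses, the upper bound of \cite{OG-tensor} for regular grids.}\label{tab}
\end{table}

\section{Two-sided bounds for an arbitrary dictionary}\label{s.general}

\subsection{Main result}

The quantity that certificates capture up to universal constants is the risk plus $\sigma^2$ times the degrees of freedom. The degrees of freedom are in turn controlled by the risk.

\begin{theorem}[The risk of the Lasso]\label{t.main}
For every dictionary, every $f^0\in\cH$ and every $\lambda>0$,
\begin{equation}\label{e.main}
\tfrac1{13}\Psi_{1/2}\ \le\ \cR+\sigma^2\df\ \le\ 4\Psi_{5\sqrt L}+\sigma^2
\end{equation}
and
\begin{equation}\label{e.dfbound}
\sigma^2\df\le4L\cR+\sigma^2 .
\end{equation}
\end{theorem}

\begin{proof}See Subsection \ref{ss.proofmain}.\end{proof}

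\begin{remark}[The logarithms are needed]
Take orthonormal atoms, $f^0=0$ and $\sigma=1$. With $\xi$ standard Gaussian, $\cR=p\,\E(|\xi|-\lambda)_+^2$ and $\df=p\,\mathbb P(|\xi|>\lambda)$. Since $\Psi_\kappa=0$ at $\lambda=\kappa$, the upper bound in \eqref{e.main} requires $\kappa$ of order $\sqrt L$. Since $\Psi_\kappa\ge3p/4$ at $\lambda=\kappa/2$, the lower bound requires a bounded $\kappa$. At $\lambda=\sqrt L$, \eqref{e.dfbound} is tight up to a constant.
\end{remark}

\begin{remark}[A convex program]
In Definition \ref{d.cert}, replace $\rA_V$ by ${\rm I}-W$ and $\dim V$ by $\tr W^2$, where $W$ is a symmetric matrix. The problem becomes convex. Its value is at most $\Psi_\kappa$, by taking $W=\rP_V$. It is at least $\Psi_{\kappa/2}/4$, by letting $V$ be spanned by the eigenvectors of $W$ with eigenvalue above $1/2$.
\end{remark}

\begin{remark}[Bounds in probability]
The error $\norm{\hf-f^0}_2$ is a $1$-Lipschitz function of $\epsilon$. By Gaussian concentration it lies within $\sigma(1+\sqrt{2x})$ of $\sqrt\cR$ with probability at least $1-2e^{-x}$.
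\end{remark}

\subsection{From a certificate to the risk}

The upper bound follows the pattern of \cite{KLT,DHL,OG-1d}. We double the noise in the dual vector in order to control the degrees of freedom as well.

\begin{lemma}[Oracle inequality]\label{l.upper}
For every $g\in\cH$ and every $5\sqrt L$-certificate $(z,V)$,
$$\cR+2\sigma^2\df\le\norm{g-f^0}_2^2+\norm z_2^2+2\gap(g,z)+4\sigma^2\dim V+\sigma^2 .$$
\end{lemma}

\begin{proof}
Let $\cE$ be the event that $2|\ip{\rA_V\phi_j}\epsilon|\le5\sqrt L\,\norm{\rA_V\phi_j}_2$ for all $j$. It is symmetric in $\epsilon$, and $\mathbb P(\cE^c)\le pe^{-25L/8}\le(8p)^{-2}$. The vector $\tilde z:=z+2\rA_V\epsilon\,1_\cE$ lies in $Q$ and has mean $z$. Put
$$\zeta:=2\epsilon-\tilde z=2\rP_V\epsilon+2\rA_V\epsilon\,1_{\cE^c}-z .$$
Since $\dim\cH\le p$, we have $\E\norm\epsilon_2^4\le3p^2$. The Cauchy--Schwarz inequality then gives
$$\E\norm\zeta_2^2=\norm z_2^2+4\dim V+4\E\norm{\rA_V\epsilon}_2^21_{\cE^c}\le\norm z_2^2+4\dim V+1 .$$
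We have $\ip{\hz-\tilde z}\hf\ge0$ and $\ip\hz g\le\lambda\Omega(g)$. Hence $\ip{\hz-\tilde z}{\hf-g}\ge-\gap(g,\tilde z)$. Insert $\hz-\tilde z=\zeta-\epsilon-(\hf-f^0)$ and take expectations:
$$\df+\E\ip{\hf-f^0}{\hf-g}\le\gap(g,z)+\E\ip\zeta{\hf-g}.$$
The claim follows from
$$2\ip{\hf-f^0}{\hf-g}=\norm{\hf-f^0}_2^2+\norm{\hf-g}_2^2-\norm{g-f^0}_2^2$$
and $2\ip\zeta{\hf-g}\le\norm\zeta_2^2+\norm{\hf-g}_2^2$.
\end{proof}

\subsection{Coupling the residual with a truncated Gaussian}

For the converse we must construct a certificate knowing only that the risk is small. The residual $\hz$ is then a point of $Q$ which is close to $\epsilon$, so $Q$ has to be wide in most directions. To quantify this we replace $\hz$ by a log-concave random point of $Q$.

Let $\pi$ be the density of $\mathcal N(f^0,\sigma^2{\rm I})$ conditioned on $Q$.

\begin{lemma}[Coupling]\label{l.coupling}
There is a random vector $T=T(\epsilon)$ with density $\pi$ such that
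$$\E\norm{\hz-T}_2^2+\E\gap(\hf,T)\le\sigma^2\df .$$
\end{lemma}

We use the following case of \cite[Theorem 1]{CF}, which is elementary in dimension one. Let $\pi$ be a smooth density on a bounded open convex set, bounded away from $0$ and $\infty$. Then the Brenier map from the standard Gaussian law to $\pi$ is a smooth diffeomorphism from the whole space onto that set. It is the gradient of a convex function, so its Jacobian is positive definite.

The proof interpolates linearly between two monotone maps. This idea comes from Talagrand's proof of the transport inequality \cite{Talagrand} and from the generalized geodesics of \cite{AGS}.

\begin{proof}
Let $T$ be the Brenier map and $A$ its Jacobian. View $\hz$ as a function of $\epsilon$. It is the projection of $f^0+\epsilon$ on a convex set. So it is Lipschitz and monotone, and almost everywhere its Jacobian $P$ is symmetric with $0\preceq P\preceq{\rm I}$. Put $a:=\hz-T$ and $r:=\dim\cH$.

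For $0<t\le1/2$, the map $T_t:=(1-t)T+t\hz$ takes values in $Q$. It is locally Lipschitz and strictly monotone, hence injective. Since $\pi(T)\det A$ is the standard Gaussian density, the area formula gives
$$\E\,\frac{\pi(T_t)\det((1-t)A+tP)}{\pi(T)\det A}=\int_{T_t(\cH)}\pi\le1 .$$
The eigenvalues $\tau_1,\ldots,\tau_r$ of $A^{-1}P$ are real and nonnegative. By Jensen's inequality,
$$\E\sum_{i=1}^r\log\big(1+t(\tau_i-1)\big)\le t\,\E\ip{T-f^0}a+\frac{t^2}2\E\norm a_2^2 .$$
Divide by $t$ and let $t\downarrow0$. Each quotient on the left is at least $-2\log2$, so Fatou's lemma yields
\begin{equation}\label{e.first}
\E\tr(A^{-1}P)-r\le\E\ip{T-f^0}a .
\end{equation}
From $A^{-1}\succeq2{\rm I}-A$ and $0\preceq P\preceq{\rm I}$ we get
$$\tr(A^{-1}P)\ge2\tr P-\tr(AP)\ge2\tr P-\tr A .$$
Both maps are bounded and monotone, so Gaussian integration by parts applies. It gives $\E\tr A=\E\ip\epsilon T$ and $\E\tr P=\E\ip\epsilon\hz=r-\df$. Thus the left side of \eqref{e.first} is at least $\E\ip\epsilon a-\df$, and therefore
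$$\E\ip{Y-T}a\le\df .$$
Finally, $Y-T=a+\hf$ and $\ip\hf a=\gap(\hf,T)$.
\end{proof}

\subsection{Proof of Theorems \ref{t.main} and \ref{t.simple}}\label{ss.proofmain}

The upper bound in \eqref{e.main} follows from Lemma \ref{l.upper}.

\subsubsection*{The lower bound in \eqref{e.main}}
Take $T$ from Lemma \ref{l.coupling}. Let $g:=\E\hf$ and $z:=\E T$. Let $V$ be spanned by the eigenvectors of the covariance matrix of $T$ with eigenvalue below $1/4$.

We first check that $(z,V)$ is a $1/2$-certificate. For $\phi_j\ne0$, the variables $\lambda\pm\ip{\phi_j}T$ are nonnegative. They have log-concave densities, because marginals of log-concave densities are log-concave \cite{Prekopa}. For such a variable the standard deviation is at most the mean \cite{KPB}. Hence
$$\tfrac12\norm{\rA_V\phi_j}_2\le{\rm Var}(\ip{\phi_j}T)^{1/2}\le\lambda-|\ip{\phi_j}z| .$$

We now bound its cost. By Jensen's inequality $\norm{g-f^0}_2^2\le\cR$. Put $\rho:=\sqrt\cR+\sqrt\df$. Since $\epsilon-T=(\hf-f^0)+(\hz-T)$, Lemma \ref{l.coupling} gives
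$$\norm z_2^2+\E\norm{T-z-\epsilon}_2^2=\E\norm{T-\epsilon}_2^2\le\rho^2 .$$
For a unit vector $v\in V$, the variable $\ip v\epsilon$ has standard deviation $1$, and $\ip vT$ has standard deviation below $1/2$. So $\E\ip v{T-z-\epsilon}^2\ge1/4$. Summing over an orthonormal basis of $V$, we obtain
$$\norm z_2^2+\dim V\le4\rho^2 .$$
By the convexity of $\Omega$ and by Lemma \ref{l.coupling},
\begin{align*}
\gap(g,z)\le\E\gap(\hf,z)&=\E\gap(\hf,T)+\E\ip\hf\epsilon+\E\ip{\hf-f^0}{T-z-\epsilon}\\
&\le2\,\df+\rho\sqrt\cR .
\end{align*}
Altogether
$$\Psi_{1/2}\le7\cR+8\,\df+10\sqrt{\cR\,\df}\le13(\cR+\df).$$

\subsubsection*{The bound \eqref{e.dfbound}}
The error $\hf-f^0$ lies in $\hat W:=\hat V+\R f^0$. There are at most $p^l$ possible values of $\hat V$ of dimension $l$. A fixed subspace $W$ satisfies $\E\exp(\norm{\rP_W\epsilon}_2^2/4)=2^{\dim W/2}$. Therefore
$$\E\exp\Big(\tfrac14\norm{\rP_{\hat W}\epsilon}_2^2-L\dim\hat V\Big)\le\sum_{l\ge0}p^l\,2^{(l+1)/2}(4p)^{-l}\le e .$$
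By Jensen's inequality and \eqref{e.df}, $\E\norm{\rP_{\hat W}\epsilon}_2^2\le4+4L\,\df\le4L(1+\df)$. Consequently
$$\df=\E\ip{\rP_{\hat W}\epsilon}{\hf-f^0}\le\sqrt{4L\cR(1+\df)}\le2L\cR+\frac{1+\df}2,$$
which is \eqref{e.dfbound}.

\subsubsection*{Theorem \ref{t.simple}}
The first inequality follows from \eqref{e.main} and \eqref{e.dfbound}, as $L\ge1$. For the second, put $t:=10\sqrt L$. If $(z,V)$ is a $1/2$-certificate for $\lambda$, then $(tz,V)$ is a $5\sqrt L$-certificate for $t\lambda$, and the gap is multiplied by $t$. Apply Lemma \ref{l.upper}. \hfill$\square$

\medskip
One consequence is that on no design can the Lasso beat its noiseless version, or ideal subset selection, by more than a logarithmic factor.

\begin{corollary}[Two universal lower bounds]\label{c.two}
For every dictionary, every $f^0$ and every $\lambda>0$, we have $\cB+\cI\le15L(\cR+\sigma^2)$.
\end{corollary}

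\begin{proof}
The estimator is a combination of at most $\dim\hat V$ atoms, so $\cI\le\cR+\df$. The optimality conditions for $\hf$ and $f_\lambda$ give $\ip{\hz-(f^0-f_\lambda)}{\hf-f_\lambda}\ge0$, that is, $\norm{\hf-f_\lambda}_2^2\le\ip\epsilon{\hf-f_\lambda}$. Thus $\E\norm{\hf-f_\lambda}_2^2\le\df$ and $\cB\le2(\cR+\df)$. Now use \eqref{e.dfbound}.
\end{proof}

\section{The risk of trend filtering}\label{s.tf}

From now on the dictionary is that of Subsection \ref{ss.tf}. In this section we solve the optimization over the subspace $V$.

\subsection{Dyadic boxes}

A dyadic interval is a set $I=[a2^l+1:(a+1)2^l]$ with integers $a,l\ge0$. Its enlargement is $I^*:=\{x\in\Z:\dist(x,I)<|I|\}$. A \emph{box} is a product $R=I_1\times\cdots\times I_d$ of dyadic intervals such that $R^*:=I_1^*\times\cdots\times I_d^*$ is contained in $J$. Its \emph{shape} is $(|I_1|,\ldots,|I_d|)$. There are $\mathcal O(L^d)$ shapes. A \emph{parent} of $R$ is a box that contains $R$ and has twice its volume.

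Suppose that the side $I_i$ of a box cannot be doubled. Then all its points lie within distance $4|I_i|$ of $\Z\setminus[k+1:n_i]$. So there are $\mathcal O(1)$ such sides of each length, and only $\mathcal O(L^d)$ boxes have no parent.

Fix a smooth even function $\chi:\R\to[0,1]$ which equals $1$ near $0$ and vanishes outside $(-1/4,1/4)$. For a box $R$ let
$$\chi_R(j):=\prod_{i=1}^d\chi\big(\dist(j_i,I_i)/|I_i|\big).$$
This tensor equals $1$ on $R$ and vanishes outside $R^*$. The entries of $D'\chi_R$ are $\mathcal O(|R|^{-k})$, and they vanish at distance more than $k$ from $R^*$. For boxes of one shape these supports have bounded overlap. So for a sum over boxes of one shape, with volume $v$,
\begin{equation}\label{e.bessel}
\Big\lVert\sum_Rc_RD'\chi_R\Big\rVert_2^2\lesssim v^{-2\alpha}\sum_Rc_R^2 .
\end{equation}

\begin{definition}[Tight boxes]
For $u\in[0,\infty)^J$, a box $R$ is tight if $\min_{j\in R}u_j\le\sigma|R|^\alpha$. We write $N(u)$ for the number of tight boxes.
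\end{definition}

We apply this to the slack $u=\lambda-|w|$ of a dual tensor $w$. The threshold $\sigma|R|^\alpha$ is the size of the noise at the scale of $R$.

\subsection{Main result}

\begin{theorem}[The risk of trend filtering at every signal]\label{t.tf}
Let $k,d\ge1$. For $f^0\in\cH$ and $\lambda>0$ define
$$\Phi:=\inf_{g\in\cH,\ \norm w_\infty\le\lambda}\Big\{\norm{g-f^0}_2^2+\norm{D'w}_2^2+2\big(\lambda\norm{Dg}_1-\ip w{Dg}\big)+\sigma^2N(\lambda-|w|)\Big\}.$$
Then $\cR+\sigma^2\approx\Phi+\sigma^2$. Moreover, for all such $g$ and $w$,
\begin{equation}\label{e.oracle}
\cR\le\norm{g-f^0}_2^2+\norm{D'w}_2^2+2\gap(g,D'w)+CL^C\sigma^2\big(N(\lambda-|w|)+1\big).
\end{equation}
\end{theorem}

\begin{proof}See Subsection \ref{ss.prooftf}.\end{proof}

\subsection{Antiprojections and tight boxes}

The next lemma says that $N(u)$ is, up to logarithmic terms, the smallest dimension of a subspace whose antiprojections are bounded by $u/\sigma$. The subspace in (b) is a locally refined hyperbolic cross, in the spirit of \cite{DTU}.

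\begin{lemma}[Optimal bounds on the antiprojections]\label{l.boxes}
Let $u\in[0,\infty)^J$.
\begin{itemize}
\item[(a)] For $K\ge1$, we have $N(u/K)\lesssim K^C(N(u)+L^d)$.
\item[(b)] There is a subspace $V$ with $\dim V\lesssim N(u)$ and $\sigma\norm{\rA_V\phi_j}_2\lesssim L^du_j$ for all $j$.
\item[(c)] If $\sigma\norm{\rA_V\phi_j}_2\le2u_j$ for all $j$, then $N(u)\lesssim L^d(\dim V+1)$.
\end{itemize}
\end{lemma}

\begin{proof}See Appendix \ref{a.boxes}.\end{proof}

\subsection{Proof of Theorem \ref{t.tf}}\label{ss.prooftf}

Given $w$, put $u:=\lambda-|w|$. Apply Lemma \ref{l.boxes}(b) to $u/K$, where $K$ is a large constant times $L^{d+1/2}$. This gives a subspace $V$ such that $(D'w,V)$ is a $5\sqrt L$-certificate. By part (a), $\dim V\lessapprox N(u)+1$. Lemma \ref{l.upper} now gives \eqref{e.oracle}.

Conversely, let $(D'w,V)$ be a $1/2$-certificate. Part (c) gives $N(\lambda-|w|)\lessapprox\dim V+1$. Hence $\Phi\lessapprox\Psi_{1/2}+1\lessapprox\cR+1$, by Theorem \ref{t.simple}. \hfill$\square$

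\subsection{$\ell^1$-rates}

There are at most $n/v$ boxes of a given shape with volume $v$. So for every $x>0$,
\begin{equation}\label{e.large}
\#\{R:|R|^\alpha\ge x\}\lesssim L^d\,n\,x^{-1/\alpha}.
\end{equation}

\begin{corollary}[$\ell^1$-rate in every dimension]\label{c.slow}
Let $\sigma=1$ and $\lambda=n^{k(2k-1)/(2k+1)}$. If the Vitali TV of $g\in\cH$ satisfies $n^{k-1}\norm{Dg}_1\le1$, then
$$\cR/n\le\norm{g-f^0}_2^2/n+CL^Cn^{-2k/(2k+1)} .$$
\end{corollary}

\begin{proof}
Take $w=0$ in \eqref{e.oracle} and use \eqref{e.large}. Both $\lambda n^{1-k}$ and $n\lambda^{-1/\alpha}$ equal $n^{1/(2k+1)}$.
\end{proof}

In particular, the $\ell^1$-rate of \cite{OG-tensor} is not minimax for any $k$ when $d\ge2$.

\section{Adaptivity}\label{s.adapt}

\subsection{Creating slack}

A dual tensor $w^*$ may equal $\pm\lambda$ on large regions, and then many boxes are tight. We show that it can be moved away from $\pm\lambda$ at little cost, except where it changes sign. Call a box $R$ \emph{mixed} if $R^*$ contains a point where $w^*\ge\lambda/2$ and a point where $w^*\le-\lambda/2$.

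\begin{lemma}[Creating slack]\label{l.slack}
Let $\norm{w^*}_\infty\le\lambda$ and $S\subseteq J$. There is a tensor $w$ with $\norm w_\infty\le\lambda$ and $w=w^*$ on $S$ such that
$$\norm{D'(w-w^*)}_2^2/\sigma^2+N(\lambda-|w|)\lessapprox1+|S|+n(\sigma/\lambda)^{1/\alpha}+\#\{\text{mixed boxes}\}.$$
\end{lemma}

\begin{proof}See Appendix \ref{a.slack}.\end{proof}

\begin{corollary}[Jumps of one sign]\label{c.sign}
Let $n_i\ge8(k+1)$ for all $i$, and choose $\lambda=\sigma n^\alpha$. Let $g\in\cH$ have $s$ jumps, all positive and all in $\prod_i[n_i/4,3n_i/4]$. Then
$$\cR\le\norm{g-f^0}_2^2+CL^C\sigma^2(s+1).$$
\end{corollary}

\begin{proof}
The tensor
\begin{equation}\label{e.plateau}
\bar\chi(j):=\prod_{i=1}^d\chi\big(2\dist(j_i,[n_i/4,3n_i/4])/n_i\big)
\end{equation}
is supported in $J$ and satisfies $\norm{D'\bar\chi}_2\lesssim n^{-\alpha}$. No box is mixed for $w^*:=\lambda\bar\chi$. Apply Lemma \ref{l.slack} with $S$ the set of jumps of $g$. Then $\gap(g,D'w)=0$, and \eqref{e.oracle} gives the claim.
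\end{proof}

In one dimension every change of sign on a short interval is paid for by the bias.

\begin{lemma}[Mixed boxes for $d=1$]\label{l.mixed}
Let $d=1$ and $\norm{w^*}_\infty\le\lambda$. The number of mixed boxes is $\lessapprox\norm{D'w^*}_2^2/\sigma^2+n(\sigma/\lambda)^{1/\alpha}$.
\end{lemma}

\begin{proof}See Appendix \ref{a.mixed}.\end{proof}

\subsection{Proof of Theorem \ref{t.1d}}\label{ss.1d}

\emph{Lower bound.} Corollary \ref{c.two} handles $\cB$ and $\cI$. Let $\ell$ be the smallest power of two with $\ell\ge\max\{1,\lambda^{1/\alpha}\}$. There are at least $n/\ell-C$ boxes of length $\ell$, and they are tight for every $w$. So $n\min\{1,\lambda^{-1/\alpha}\}\lesssim\Phi+1$, and Theorem \ref{t.tf} applies.

\emph{Upper bound.} If $\lambda\le1$, then $\norm\hz_2^2\lesssim n$, and so $\cR=\E\norm{\epsilon-\hz}_2^2\lesssim n$. Let $\lambda>1$. Write $f^0-f_\lambda=D'w^*$. Then $\norm{w^*}_\infty\le\lambda$, $\norm{D'w^*}_2^2=\cB$ and $\gap(f_\lambda,D'w^*)=0$. Let $g_0$ attain the minimum in $\cI$, and let $S$ be its set of jumps. Lemmas \ref{l.slack} and \ref{l.mixed} give a tensor $w$ with
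$$\norm{D'(w-w^*)}_2^2+N(\lambda-|w|)\lessapprox M:=1+\cB+\cI+n\lambda^{-1/\alpha}.$$
Since $w-w^*$ vanishes at the jumps of $g_0$,
$$\gap(f_\lambda,D'w)=\ip{w^*-w}{Df_\lambda}=\ip{D'(w^*-w)}{f_\lambda-g_0}.$$
This is $\lessapprox M$, because $\norm{f_\lambda-g_0}_2^2\le2\cB+2\cI$. Now \eqref{e.oracle} with $g=f_\lambda$ gives $\cR\lessapprox M$. \hfill$\square$

\subsection{Proof of Theorem \ref{t.sep}(i)}\label{ss.upper}

Let $g\in\cG_h$ have jump set $S$ and signs $q_t$, $t\in S$. With $\omega(x):=\chi(x)(1-|x|^\gamma)$, define
\begin{equation}\label{e.w}
w_j:=\lambda\sum_{t\in S}q_t\prod_{i=1}^d\omega\Big(\frac{j_i-t_i}h\Big).
\end{equation}
The summands have disjoint supports contained in $J$. Thus $\gap(g,D'w)=0$ and
\begin{equation}\label{e.slack}
\lambda-|w_j|\ge\lambda\min\{1,\dist_\infty(j,S)/h\}^\gamma .
\end{equation}

\subsubsection*{The bias}
The $k^{\rm th}$-order difference of $\omega(\cdot/h)$ at $x\in\Z$ vanishes for $|x|>h+k$. We claim that otherwise it is $\mathcal O(h^{-\alpha}(1+|x|)^{-1/2})$. If $\gamma=2$, this holds because $\omega$ is smooth. If $\gamma=\alpha$ and $|x|>2k$, it follows from $|\omega^{(k)}(y)|\lesssim|y|^{-1/2}$. If $\gamma=\alpha$ and $|x|\le2k$, it holds because the values involved differ from those of $\chi(\cdot/h)$ by $\mathcal O(h^{-\alpha})$.

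The squares of these differences sum to $\mathcal O(Lh^{-2\alpha})$. The images under $D'$ of the summands in \eqref{e.w} have product structure and bounded overlap. Since $h^d=n/s$, we obtain
\begin{equation}\label{e.bias}
\norm{D'w}_2^2\lesssim L^d\lambda^2s\,(n/s)^{-2\alpha}.
\end{equation}
For our choice of $\lambda$ the right side is $L^ds^\theta$.

\subsubsection*{The tight boxes}
Fix a shape $(\ell_1,\ldots,\ell_d)$ with volume $v$. If $v^\alpha\ge\lambda$, there are at most $n\lambda^{-1/\alpha}$ boxes of this shape. Otherwise, by \eqref{e.slack}, each tight box is within distance $\rho:=h(v^\alpha/\lambda)^{1/\gamma}\le m$ of $S$. The number of boxes within distance $\rho$ of one point is at most
$$\prod_{i=1}^d(2+2\rho/\ell_i)\lesssim1+\rho\,m^{d-1}/v,$$
as one sees by expanding the product and using $\rho,\ell_i\le m$. There are at most $n/v$ boxes of this shape in total, and $\gamma\le\alpha$. So the number of tight ones is at most a constant times
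$$s+\frac nv\min\Big\{1,\frac{s\rho}m\Big\}\le s+\frac nv\Big(\frac{s\rho}m\Big)^{\gamma/\alpha}=s+n\lambda^{-1/\alpha}\Big(\frac{sh}m\Big)^{\gamma/\alpha}.$$
Here $n\lambda^{-1/\alpha}=s^{1-(\theta-1)/(2\alpha)}$ and $(sh/m)^{\gamma/\alpha}=s^{k(\theta-1)/\alpha}$. Their product is $s^\theta$. Summing over the shapes gives $N(\lambda-|w|)\lesssim L^ds^\theta$. The claim follows from \eqref{e.oracle}. \hfill$\square$

\subsection{Proof of Theorem \ref{t.sep}(ii)}\label{ss.lower}

We argue directly, which avoids logarithmic losses and covers all $\lambda$ at once. We construct a direction in which the penalty does not increase and which is well correlated with the noise. It first spreads some jumps over short windows, and then lets them oscillate inside these windows.

Let $\delta_x$ be the unit mass at $x\in\Z$, and let $\Sigma$ be partial summation on $\Z$, the inverse of the backward difference $\Delta$. If a finitely supported sequence $\mu$ has vanishing moments of orders below $k$, then $\Sigma^k\mu$ is supported in the convex hull of the support of $\mu$.

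\subsubsection*{The signal}
Put
$$b:=\Big\lfloor\frac m{2(k+3)h}\Big\rfloor,\qquad\ell:=\Big\lfloor\frac h{3b^{d-1}}\Big\rfloor,\qquad M:=\lceil s^{\theta-1}\rceil,\qquad\ell':=\lfloor\ell/M\rfloor .$$
If $C_0$ is large, then $\ell'>8k$ and
\begin{equation}\label{e.scales}
b^d\asymp s,\qquad\ell\asymp m/s,\qquad\ell m^{d-1}\asymp h^d,\qquad M^k\asymp(h/\ell)^\gamma .
\end{equation}

Take the grid of $b^d$ points with coordinates in $\lceil m/4\rceil+(k+3)h\,[0:b-1]$. Number its lines parallel to the first axis by $i\in[0:b^{d-1}-1]$, and shift line $i$ by $3\ell i<h$ along that axis. Call the resulting points anchors. The windows $[t_1-\ell:t_1+\ell]$ of distinct anchors $t$ are disjoint.

Let $H:=\Sigma^k\sum_{a=0}^k(-1)^a\binom ka\delta_{ah}$. This discrete B-spline is supported in $[0:kh]$, and $\norm H_2\lesssim h^\alpha$. For $\tau>0$, let $f^0$ be the projection on $\cH$ of the tensor
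$$x\mapsto\tau\sum_t\prod_{i=1}^dH(x_i-t_i),$$
where the sum is over the anchors. Its jump set $S$ consists of the points $t+ha$ with $a\in[0:k]^d$, and the sign there is $q_{t+ha}=(-1)^{a_1+\cdots+a_d}$. All jumps lie in $[m/4,3m/4]^d$ and have size at least $\tau$. Hence $f^0\in\cG_h$ when $C_0$ is large.

\subsubsection*{Spreading the jumps}
Let $\mu:=1_{[-\ell:\ell]}-(2\ell+1)\delta_0$. Choose $\nu=\sum_{a=0}^k\nu_a\delta_{ah}$ such that
$$\sum_a\nu_aa^l=h^{-l}\sum_x\mu(x)x^l\quad(0\le l<k),\qquad\sum_a(-1)^a\nu_a=0 .$$
The matrix of this system depends only on $k$. It is invertible: the kernel of the first $k$ equations is spanned by $((-1)^a\binom ka)_a$, which violates the last one. The right sides vanish for $l\le1$ and are $\mathcal O(\ell^3/h^2)$ for $l\ge2$.

Put $F:=\Sigma^k(\mu-\nu)$, which is supported in $[-\ell:kh]$. If $k\le2$, then $\nu=0$, so $F$ is supported in $[-\ell:\ell]$ and $\norm F_\infty\lesssim\ell^k$. If $k\ge3$, then $\norm{\Sigma^2\mu}_1\lesssim\ell^3$ and $\norm\nu_1\lesssim\ell^3/h^2$, so $\norm F_\infty\lesssim\ell^3h^{k-3}$. In both cases
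$$\norm F_2\lesssim\ell\,(\ell/h)^\gamma h^\alpha .$$
Let $U$ be the projection on $\cH$ of $\sum_tF(x_1-t_1)\prod_{i\ge2}H(x_i-t_i)$. The summands have disjoint supports, so
\begin{equation}\label{e.U}
\norm U_2^2\lesssim s\,\ell^2(\ell/h)^{2\gamma}h^{2d\alpha}.
\end{equation}

\subsubsection*{The oscillations}
Let $\psi:=c\,(\ell')^{2k}\Delta^k\chi(\cdot/\ell')$, with $c$ so small that $\norm{\Delta^k\psi}_\infty\le1$. Both $\psi$ and $\Delta^k\psi$ are supported in $(-\ell'/2,\ell'/2)$, and $\psi$ is orthogonal to polynomials of degree below $k$. We have $\norm\psi_2\asymp(\ell')^{k+1/2}$. The upper bound holds because $\chi$ is smooth, and the lower bound because $c(\ell')^{2k}=(\Sigma^k\psi)(0)\lesssim(\ell')^\alpha\norm\psi_2$.

The one-dimensional atoms with $j\in[m/4,3m/4]$ satisfy $\norm{\phi_j}_2\asymp m^\alpha$. The upper bound follows from their definition. The lower bound follows from $\ip{\phi_j}{D'\bar\chi}=1$, with $\bar\chi$ as in \eqref{e.plateau} for $d=1$.

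For an anchor $t$ and $i\in[0:M-1]$ define
$$G_{t,i}:=\psi(\cdot-t_1-i\ell')\times\phi_{t_2}\times\cdots\times\phi_{t_d}\in\cH .$$
There are $K:=b^dM\asymp s^\theta$ such tensors. They are orthogonal, since their first factors have disjoint supports. Their norms are of order $\eta:=(\ell/M)^{k+1/2}m^{(d-1)\alpha}$. By \eqref{e.scales} and \eqref{e.U},
$$K\eta^2\asymp s\,\ell^2M^{-2k}(\ell m^{d-1})^{2\alpha}\gtrsim\norm U_2^2 .$$
So the random direction $v:=U+\sum_{t,i}{\rm sign}(\ip\epsilon{G_{t,i}})\,G_{t,i}$ satisfies
\begin{equation}\label{e.v}
\norm v_2\le C\sqrt K\,\eta,\qquad\E\ip\epsilon v\ge cK\eta .
\end{equation}

\subsubsection*{The penalty does not increase}
The contributions of distinct anchors to $Dv$ have disjoint supports. That of an anchor $t$ lives on the lines through the points $t+h(0,a_2,\ldots,a_d)$ parallel to the first axis. On such a line it is a positive multiple of
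$$(-1)^{a_2+\cdots+a_d}(\mu'-\nu)(\cdot-t_1).$$
Here $\mu'=\mu$, except on the line through $t$, where disjoint translates of $\pm\Delta^k\psi$ are added. In both cases $\mu'$ is supported in $[-\ell:\ell]$, is nonnegative away from $0$, and has sum zero. Since $\ell<h$, the line contributes a multiple of $\sum_x\mu'(x)-\sum_a(-1)^a\nu_a=0$ to the left side of
\begin{equation}\label{e.flat}
\sum_{j\in S}q_j(Dv)_j+\sum_{j\notin S}|(Dv)_j|=0 .
\end{equation}
This proves \eqref{e.flat}.

\subsubsection*{The lower bound}
Fix $\epsilon$ and $\lambda$. If $D\hf$ does not have the signs $q$ on $S$, then $\norm{D(\hf-f^0)}_\infty\ge\tau$, and so $\norm{\hf-f^0}_2\ge c\tau$. Otherwise $\hz=D'\hat w$ with $\norm{\hat w}_\infty\le\lambda$ and $\hat w=\lambda q$ on $S$. Then \eqref{e.flat} gives $\ip\hz v\le0$, and hence $\ip{\hf-f^0}v\ge\ip\epsilon v$. Thus
$$\inf_{\lambda>0}\norm{\hf-f^0}_2\ge\min\Big\{c\tau,\frac{\ip\epsilon v_+}{C\sqrt K\,\eta}\Big\}.$$
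By \eqref{e.v} and monotone convergence, the expectation of the right side is at least $c\sqrt K$ for large $\tau$. Jensen's inequality completes the proof. \hfill$\square$

\begin{remark}[Bias and noise interact]
Theorem \ref{t.1d} is false for $d\ge2$. Take the signal above and $\lambda=\sigma(n/s)^\alpha$. Then $\cI\le\sigma^2s$ and $n(\sigma/\lambda)^{1/\alpha}=s$. With $w$ from \eqref{e.w}, $D'w$ is a subgradient of $\lambda\Omega$ at $f^0$, so $\cB\le\norm{D'w}_2^2\lessapprox\sigma^2s$ by \eqref{e.bias}. Nevertheless $\cR\gtrsim\sigma^2s^\theta$. A dual tensor with small bias leaves little slack near the jumps, and so many long thin boxes through them are tight.
\end{remark}

\section{Conclusion}\label{s.concl}

Whenever the Lasso predicts well, there are a subspace and a dual vector that prove it, up to logarithmic factors in the risk and in the tuning parameter. They can be read off the mean and the covariance of a Gaussian distribution truncated to the dual polytope. Finding the rate of a Lasso is therefore a deterministic problem.

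For trend filtering this problem reduces to counting tight boxes. We have solved it at every signal for $d=1$, and in the worst case over well-separated jumps for all $k$ and $d$. For $d\ge2$ the exponent of $s$ is smaller than previously known, but strictly larger than one.

Two questions remain open. The first is the exact power of the logarithm in Theorems \ref{t.1d} and \ref{t.sep}. The second concerns analysis operators without full row rank, such as TV on graphs with many cycles. Their synthesis dictionaries can be exponentially large, and then the factor $L$ is no longer small.

\appendix

\section{Proofs of Section \ref{s.tf}}

\subsection{Proof of Lemma \ref{l.boxes}}\label{a.boxes}

\subsubsection*{Part (a)}
If a box is tight for $u$, then each of its parents is tight for $2^\alpha u$. A box is the parent of at most $2d$ boxes, and $\mathcal O(L^d)$ boxes have no parent. Hence
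$$N(u)\le2d\,N(2^\alpha u)+CL^d .$$
Start from $u/K$ and iterate this $\lceil(\log_2K)/\alpha\rceil$ times. The claim follows because $N$ is nonincreasing.

\subsubsection*{Part (b)}
We show that there are subspaces $E_R\subseteq\cH$ of dimension at most $(2k)^d$ such that for all $j\in J$
\begin{equation}\label{e.decomp}
\phi_j=\sum_{R\ni j}\phi_{j,R},\qquad\phi_{j,R}\in E_R,\qquad\norm{\phi_{j,R}}_2\lesssim|R|^\alpha .
\end{equation}
By the product structure it suffices to treat $d=1$.

For a box $I$, let $I^-$ be its left half, which is empty if $|I|=1$. Let $E_I$ be spanned by the projections on $\cH$ of ${\rm p}1_{[\min I:n]}$ and ${\rm p}1_{I^-}$, where ${\rm p}$ ranges over the polynomials of degree below $k$. Let $I_0\supset\cdots\supset I_l=\{j\}$ be the boxes containing $j$. Then
$${\rm p}_j1_{[j:n]}={\rm p}_j1_{[\min I_0:n]}-\sum_{i=0}^{l-1}{\rm p}_j1_{[\min I_i:\min I_{i+1}-1]} .$$
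Project this identity on $\cH$. The interval in the $i^{\rm th}$ summand is empty or equal to $I_i^-$. So the projected summand lies in $E_{I_i}$. Its norm is $\mathcal O(|I_i|^\alpha)$, because $|{\rm p}_j(x)|\le(|x-j|+k)^{k-1}$.

The projection of the first term lies in $E_{I_0}$, and by the identity its norm is at most $\norm{\phi_j}_2+C|I_0|^\alpha$. The box $I_0$ has no parent, so $j$ is within distance $\mathcal O(|I_0|)$ of $1$ or of $n$. The atom $\phi_j$ is the projection of both ${\rm p}_j1_{[j:n]}$ and $-{\rm p}_j1_{[1:j-1]}$. Hence $\norm{\phi_j}_2\lesssim|I_0|^\alpha$, which proves \eqref{e.decomp}.

Now let $V$ be the sum of the spaces $E_R$ over the tight boxes. Then $\dim V\lesssim N(u)$. A box $R\ni j$ that is not tight has $|R|^\alpha<u_j$, and $j$ lies in $\mathcal O(L^d)$ boxes. So \eqref{e.decomp} gives $\norm{\rA_V\phi_j}_2\lesssim L^du_j$.

\subsubsection*{Part (c)}
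By part (a) it suffices to bound $N(Ku)$ for a large constant $K$. Fix a shape with volume $v$, and consider the boxes of this shape that are tight for $Ku$. Sort them by the parity of their positions along the $d$ axes. Let $R_1,\ldots,R_l$ be the largest of the $2^d$ classes. Then $R_a\cap R_b^*=\emptyset$ for $a\ne b$.

Choose $j_a\in R_a$ with $\norm{\rA_V\phi_{j_a}}_2\le2v^\alpha/K$. Define $\Lambda:\cH\to\R^l$ by $(\Lambda f)_a:=\ip{D'\chi_{R_a}}f$. By \eqref{e.bessel}, its operator norm is $\mathcal O(v^{-\alpha})$. Since $\ip{D'\chi_R}{\phi_j}=\chi_R(j)$, it maps $\phi_{j_a}$ to the unit vector $e_a$. For large $K$ we therefore have $\dist(e_a,\Lambda V)\le1/2$ for all $a$. Hence
$$l-\dim\Lambda V=\sum_{a=1}^l\dist^2(e_a,\Lambda V)\le l/4,$$
and $l\le\frac43\dim V$. Summing over the shapes gives the claim. \hfill$\square$

\section{Proofs of Section \ref{s.adapt}}

\subsection{Proof of Lemma \ref{l.slack}}\label{a.slack}

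Let $M$ be the right side of the claimed bound, and let $K$ be a large constant times $L^d$. Call a box $R$ bad if it is mixed, or $R^*$ meets $S$, or $|R|^\alpha>\lambda/K$. Call it good otherwise. Each point lies in $\mathcal O(L^d)$ sets $R^*$. Together with \eqref{e.large}, this shows that the number of bad boxes is $\lessapprox M$.

Let $\mathcal W$ be the family of good boxes that are maximal under inclusion. Each of them has a bad parent or no parent, so $|\mathcal W|\lessapprox M$. For $R\in\mathcal W$ put $q_R:=1$ if $\max_{R^*}w^*\ge\lambda/2$, and $q_R:=-1$ otherwise. Define
$$w:=w^*-2\sum_{R\in\mathcal W}q_R|R|^\alpha\chi_R,\qquad u:=2\sum_{R\in\mathcal W}|R|^\alpha\chi_R .$$
Then $w=w^*$ on $S$. By \eqref{e.bessel} and the Cauchy--Schwarz inequality over the shapes, $\norm{D'(w-w^*)}_2^2\lesssim L^d|\mathcal W|$. By the choice of $K$, we have $u\le\lambda/4$.

We claim that $\lambda-|w|\ge u$. If $|w^*_j|<\lambda/2$, then $\lambda-|w_j|\ge\lambda/4\ge u_j$. If $|w^*_j|\ge\lambda/2$, then every $R\in\mathcal W$ with $j\in R^*$ has $q_R={\rm sign}(w^*_j)$, because $R$ is not mixed. So $|w_j|=|w^*_j|-u_j\le\lambda-u_j$.

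In particular $\norm w_\infty\le\lambda$. A good box $R$ is contained in some $R'\in\mathcal W$, and on $R'$ we have $u\ge2|R'|^\alpha>|R|^\alpha$. So only bad boxes are tight for $\lambda-|w|$. \hfill$\square$

\subsection{Proof of Lemma \ref{l.mixed}}\label{a.mixed}

Extend $w^*$ and $z:=D'w^*$ by zero to $\Z$. Let $I$ be a mixed box, and let $I'$ be the set of integers within distance $K|I|$ of $I$, where $K$ is a large constant. Let ${\rm p}$ be the polynomial of degree below $k$ that agrees with $w^*$ at the first $k$ points of $I'$. Summing the $k^{\rm th}$-order differences $k$ times and using the Cauchy--Schwarz inequality gives
$$\max_{I'}|w^*-{\rm p}|\lesssim|I'|^\alpha\norm{z1_{I'}}_2 .$$

Suppose that the left side is at most $\lambda/4$. Then $|{\rm p}|\le2\lambda$ on $I'$. By Lagrange interpolation at $k$ evenly spread points, the slope of ${\rm p}$ on $I'$ is $\mathcal O(\lambda/|I'|)$, with a constant that does not depend on $K$. So ${\rm p}$ varies by $\mathcal O(\lambda/K)$ on $I^*$. But $I$ is mixed, so ${\rm p}$ varies by at least $\lambda/2$ on $I^*$. For large $K$ this is a contradiction.

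Therefore $|I|^\alpha\norm{z1_{I'}}_2\ge c\lambda$, and so $|I|^\alpha\ge c\lambda$ or $\norm{z1_{I'}}_2\ge1$. By \eqref{e.large}, the first case occurs for $\mathcal O(Ln\lambda^{-1/\alpha})$ boxes. For each length the sets $I'$ have bounded overlap, so the second case occurs for $\mathcal O(L\norm z_2^2)$ boxes. \hfill$\square$

\end{document}
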